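% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification 1200
\NoBlackBoxes

\def\Z{\Bbb Z}
\def\R{\Bbb R}
\def\C{\Bbb C}
\def\P{\Bbb P}
\def\sph{\Bbb S}
\def\RP{\Bbb{RP}}

\topmatter
\title Maximally writhed real algebraic knots and Rolle's theorem
\endtitle

\abstract
Mikhalkin and Orevkov proved that a real algebraic knot of degree $d$ in $\RP^3$
whose Viro invariant is maximal is isotopic to the projective torus knot of type $(d,d-2)$.
We give a short elementary proof in which the isotopy is obtained by repeatedly
differentiating a trigonometric parametrization of the knot.
This isotopy is automatically rigid.
\endabstract
\endtopmatter

\document

\head Introduction
\endhead

Let $K\subset\P^3=\Bbb{CP}^3$ be a smooth irreducible algebraic curve of degree $d\ge3$ which is
{\it real}, that is, preserved by the complex conjugation $x\mapsto\bar x$, and let $\R K=K\cap\RP^3$.
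A {\it rigid isotopy} is a deformation of $K$ through smooth real curves of degree $d$.
It induces an ordinary isotopy of $\R K$.

The projection from a generic point of $\RP^3$ maps $K$ onto a nodal plane curve. The number of its
nodes is $N_d=(d-1)(d-2)/2$ minus the genus of $K$. Viro [10] assigns $1$, $-1$ or $0$ to each real node,
a self-crossing of a component of $\R K$ being given its usual sign.
He proves that the sum $w(K)$ of these numbers (the {\it encomplexed writhe\/}) is independent of
the projection, is preserved by rigid isotopies, and changes sign under reflections.
Following [7], we call $K$ {\it maximally writhed}, or an {\it $MW$-curve}, if $|w(K)|=N_d$.
In this case a generic real projection has $N_d$ nodes and all of them are real.
In particular, $K$ has genus zero, and so it does not lie in a plane.

We identify $\R^4$ with $\C^2$, which orients $\RP^3$. The {\it projective torus knot}
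$T_{proj}(d,d-2)$ is the image in $\RP^3=\sph^3/(-1)$ of the torus link $\{z_1^d=z_2^{d-2}\}\cap\sph^3$.
The radius of the sphere does not affect the isotopy type, and we take it equal to $\sqrt2$.
Then the torus link consists of the points $\pm c(t)$, $t\in\R$, where
$$
     c(t)=\big(e^{i(d-2)t},\,e^{idt}\big).
$$
Our purpose is to give a simple proof of the following theorem of Mikhalkin and Orevkov.

\proclaim{ Theorem 1 }
If $K$ is an $MW$-curve of degree $d\ge3$ with $w(K)=N_d$, then there is an isotopy,
and even a rigid one, which takes $\R K$ to $T_{proj}(d,d-2)$.
\endproclaim

Rational knots of small degree were classified in [2] and [6].
For arbitrary $d$, the existence of an isotopy is the main theorem of [7].
Its proof there goes through the positivity of the torsion, a formula for $w$ in terms of
a projection from a point of $K$, and the hyperbolicity of plane projections. It ends by showing that
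the tangent surface of $\R K$ splits $\RP^3$ into two solid tori. This method is extended to
all genera in [8]. The existence of a rigid isotopy was conjectured in [7] and proved in [9]
by degeneration to nodal curves. That proof depends on the classification [8] in all genera,
even when $K$ is rational.

We use none of these results, and we obtain both statements at once.
Let $H_d$ be the space of real binary forms of degree $d$. We identify a form $f(\xi,\eta)$ with the function
$f(t)=f(\cos t,\sin t)$. Then $H_d$ is spanned by $\cos kt$ and $\sin kt$ with $0\le k\le d$, $k\equiv d\mod 2$.
Thus it is closed under differentiation in $t$, and it contains $H_{d-4}$ (we set $H_{-1}=0$).
Let $s(f)$ be the number of points of $\R/\pi\Z=\RP^1$ at which $f$ changes sign; in particular, $s(0)=0$.
We say that $\gamma\in H_d^4$ is {\it oscillating} if
$$
     s(\ell\circ\gamma)\ge d-2\quad\text{for every nonzero linear form $\ell:\R^4\to\R$.}
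$$

\proclaim{ Proposition 1 }
Every $MW$-curve of degree $d\ge3$ is parametrized by an oscillating $\gamma\in H_d^4$.
\endproclaim

The theorem follows from this in three steps. Oscillating curves are smooth. By Rolle's theorem,
the polygonal path with vertices $\gamma,\gamma',\gamma'',\dots$ consists of oscillating curves.
Finally, up to linear transformations, these vertices converge to $c$.

The use of Rolle's theorem to pass to the dominant harmonics comes from a classical proof of the
Sturm--Hurwitz theorem on zeros of periodic functions (see the introduction to [3] for the history
of that theorem). In a similar spirit, Galashin, Karp and Lam [4] contract
the totally nonnegative Grassmannian by a linear flow. Lemma~2 below is known:
it is a part of [8; Theorem~1], and the connection between this property and the reality of
secants is developed in [5; \S4] and [1; \S6] under the name of {\it vastly real\/} linear systems.
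We include a direct proof of it. The new point, as far as we know, is the construction of
the isotopy in \S2.

\head 1. $MW$-curves are oscillating (proof of Proposition 1)
\endhead

A {\it chord} of $K$ is a line $(xy)$ through two distinct points $x,y\in K$.

\proclaim{ Lemma 1 }
Suppose that the tangent lines to $K$ at $x$ and $y$ are disjoint, and let $p\in(xy)\setminus\{x,y\}$.
Then every point close to $p$ lies on a chord $(x_1y_1)$ with $x_1$ close to $x$ and $y_1$ close to $y$.
The same holds for $\R K$ in $\RP^3$.
\endproclaim

\demo{ Proof }
Let $X(u)$ and $Y(v)$ be local parametrizations of the curve at $x$ and $y$ in homogeneous coordinates.
The vectors $X,X',Y,Y'$ are linearly independent. Hence the inverse function theorem applies to the map
$(u,v,\lambda)\mapsto[X(u)+\lambda Y(v)]$ for $\lambda\ne0$.
\qed\enddemo

\proclaim{ Lemma 2 }
A real plane meets an $MW$-curve $K$ in at most two non-real points, counted with multiplicities.
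\endproclaim

\demo{ Proof }
Call a pair of distinct points of $K$ {\it special} if their tangent lines meet.
Each $x\in K$ belongs to finitely many special pairs. Indeed, $K$ is not planar, so its projection to $\P^1$
from the tangent line at $x$ is non-constant and has finitely many critical points.
Therefore the planes containing a special pair form an algebraic family of dimension at most $2$,
and a generic real plane is not among them.

Suppose that the lemma fails for a plane $P$. Then it fails for all nearby real planes,
so we may assume that $P$ is transverse to $K$ and contains no special pair.
Thus $P$ contains four distinct points $x,\bar x,y,\bar y$ of $K$.
The chord $(xy)$, like any line in a real plane, has a real point $p$, because it
is either real or meets its conjugate in a single point. Clearly $p\ne x,y$.

By Lemma 1, a generic real point $p_1$ close to $p$ lies on a chord $(x_1y_1)$
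with $\bar x_1\notin\{x_1,y_1\}$. The projection from $p_1$ then has a node whose preimage $\{x_1,y_1\}$
is not invariant under conjugation. This node is not real, which is impossible for an $MW$-curve.
\qed\enddemo

Let $E\subset H_d^4$ be the set of quadruples of forms which have no common complex zero and define an embedding
$\P^1\to\P^3$. This set is open and $GL_4(\R)$-invariant, and a path in it gives a rigid isotopy.

Up to sign, a nonzero $f\in H_d$ is a product of $s(f)$ real linear forms and $(d-s(f))/2$
nonnegative quadratic forms. Also, a nonnegative factor does not affect the sign changes.
Hence, for every $f\in H_d$,
$$
   s(f)<d-2\iff\text{$f$ is divisible by a real quartic form $q\ge0$, $q\ne0$.}      \tag1
$$

\demo{ Proof of Proposition 1 }
Let $K$ be an $MW$-curve. It has genus zero, and it has real points by Lemma 2, since $d\ge3$.
So it is parametrized by some $\gamma\in E$.

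Suppose that $\gamma$ is not oscillating. By (1), we have $\ell\circ\gamma=qg$ for some $\ell\ne0$,
where $q\ge0$ is a quartic form. Here $g\ne0$ because $K$ is not planar.
Choose $v\in\R^4$ with $\ell(v)=1$ and set
$$
     \gamma_\varepsilon=\gamma+\varepsilon(\xi^2+\eta^2)^2g\,v.
$$
For all small $\varepsilon>0$ we have $\gamma_\varepsilon\in E$, so $\gamma_\varepsilon$ parametrizes
an $MW$-curve by the invariance of $w$. But
$\ell\circ\gamma_\varepsilon=\big(q+\varepsilon(\xi^2+\eta^2)^2\big)g$,
and all four zeros of the first factor are non-real. This contradicts Lemma 2.
\qed\enddemo

\head 2. Isotopy by differentiation (proof of Theorem 1)
\endhead

\proclaim{ Lemma 3 }
If $\gamma\in H_d^4$ is oscillating, then $\gamma\in E$.
\endproclaim

\demo{ Proof }
Suppose that $\gamma\notin E$. Then $\gamma$ has a base point $a\in\P^1$, or it is not an immersion at a point $a$,
or it identifies two points $a\ne b$. In the first two cases put $b=a$.
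Let $h$ be a complex quadratic form with zeros $a$ and $b$.
In each case, the divisibility of $\ell\circ\gamma$ by $h$ imposes at most one linear condition on
$\ell\in(\C^4)^*$. The divisibility of the quotient by the conjugate form $\bar h$ imposes at most two more.
So $h\bar h$ divides $\ell\circ\gamma$ for some $\ell\ne0$.
Since $\gamma$ and $h\bar h$ are real, we can make $\ell$ real by passing to its real or imaginary part.
As $h\bar h\ge0$, it follows from (1) that $\gamma$ is not oscillating.
\qed\enddemo

\proclaim{ Lemma 4 }
If $\gamma$ is oscillating, then so is $(1-\tau)\gamma+\tau\gamma'$ for $0<\tau\le1$.
\endproclaim

\demo{ Proof }
Let $f=\ell\circ\gamma$ with $\ell\ne0$, and let $\mu=(1-\tau)/\tau$. Then
$$
     (1-\tau)f+\tau f'=\tau e^{-\mu t}\big(e^{\mu t}f\big)'.
$$
The zeros of $f$ cut $\R/\pi\Z$ into at least $d-2\ge1$ open arcs. Lift such an arc to an interval of $\R$.
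The function $e^{\mu t}f$ vanishes at the ends of this interval but not inside,
so its derivative changes sign inside. Thus $(1-\tau)f+\tau f'$ changes sign on each of the arcs.
\qed\enddemo

Note that $c\in E$. Indeed, in the coordinate $u=e^{2it}$ on $\P^1$, a complex linear transformation takes $c$
to the embedding $u\mapsto(1:u:u^{d-1}:u^d)$. Let $K_0$ be the curve parametrized by $c$,
so that $\R K_0=T_{proj}(d,d-2)$.

\demo{ Proof of Theorem 1 }
Let $\gamma$ be an oscillating parametrization of $K$, given by Proposition 1. By Lemmas 3 and 4,
the polygonal path with vertices $\gamma,\gamma',\dots,\gamma^{(n)}$ lies in $E$ for every $n$.

The four real components of $c$ form a basis of $H_d$ modulo $H_{d-4}$. Hence
$\gamma-Ac\in H_{d-4}^4$ for a real $4\times4$ matrix $A$.
If $\ell\circ A=0$, then $\ell\circ\gamma$ belongs to $H_{d-4}$ and has fewer than $d-2$ sign changes,
whence $\ell=0$. So $A$ is invertible, and we can write $\gamma=A(c+r)$ with $r\in H_{d-4}^4$.
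We have $c'=Bc$, where $B(z_1,z_2)=\big(i(d-2)z_1,\,idz_2\big)$. Therefore
$$
     \gamma^{(n)}=AB^n\big(c+B^{-n}r^{(n)}\big).                                    \tag2
$$
Now $\|B^{-n}\|=(d-2)^{-n}$, while all frequencies occurring in $r$ are at most $d-4$.
Hence $B^{-n}r^{(n)}\to0$. Since $E$ is open, it contains the segment from $c+B^{-n}r^{(n)}$ to $c$
for large $n$. By (2), $\gamma$ is then connected in $E$ to $AB^nc$.
The matrix $AB^n$ is connected in $GL_4(\R)$ to the identity or to a reflection.
Thus $K$ is rigidly isotopic to $K_0$ or to its mirror image.

In the latter case $w(K_0)=-N_d$, so no generic projection of $\R K_0$ has a positive crossing.
The sign of a crossing formed by the points $[c(t_1)]$ and $[c(t_2)]$ is the sign of the linking number of
the oriented tangent lines at these points, that is, the sign of
$$
     \det\big(c(t_1),c'(t_1),c(t_2),c'(t_2)\big)=4(d-1)^2\sin^2t-4\sin^2(d-1)t,
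$$
where $t=t_2-t_1$. This is positive for $t=\pi/2$. By Lemma 1, some generic projection of $\R K_0$
has a crossing with $(t_1,t_2)$ close to $(0,\pi/2)$, and this crossing is positive.
So the mirror image is excluded, and $K$ is rigidly isotopic to $K_0$.
\qed\enddemo

\Refs

\ref\no 1 \by D.~Agostini, M.~Kummer, J.~Park
\paper Ulrich sheaves and determinantal representations for higher secant varieties of curves
\jour arXiv:2607.22247
\endref

\ref\no 2 \by J.~Bj\"orklund
\paper Real algebraic knots of low degree
\jour J. Knot Theory Ramifications \vol 20 \yr 2011
\endref

\ref\no 3 \by A.~Eremenko, D.~Novikov
\paper Oscillation of Fourier integrals with a spectral gap
\jour J. Math. Pures Appl. \vol 83 \yr 2004 \finalinfo arXiv:math/0301060
\endref

\ref\no 4 \by P.~Galashin, S.~N.~Karp, T.~Lam
\paper The totally nonnegative Grassmannian is a ball
\jour Adv. Math. \vol 397 \yr 2022 \finalinfo arXiv:1707.02010
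\endref

\ref\no 5 \by M.~Kummer, R.~Sinn
\paper Hyperbolic secant varieties of $M$-curves
\jour J. Reine Angew. Math. \vol 787 \yr 2022 \finalinfo arXiv:2002.00486
\endref

\ref\no 6 \by G.~Mikhalkin, S.~Orevkov
\paper Real algebraic knots and links of small degree
\jour J. Knot Theory Ramifications \vol 25 \yr 2016 \finalinfo arXiv:1608.03648
\endref

\ref\no 7 \by G.~Mikhalkin, S.~Orevkov
\paper Topology of maximally writhed real algebraic knots
\jour Doklady Math. \vol 97 \yr 2018 \finalinfo arXiv:1708.03971
\endref

\ref\no 8 \by G.~Mikhalkin, S.~Orevkov
\paper Maximally writhed real algebraic links
\jour Invent. Math. \vol 216 \yr 2019 \finalinfo arXiv:1710.00013
\endref

\ref\no 9 \by G.~Mikhalkin, S.~Orevkov
\paper Rigid isotopy of maximally writhed links
\jour Algebraic Geometry \vol 8 \yr 2021 \finalinfo arXiv:1902.03910
\endref

\ref\no 10 \by O.~Viro
\paper Encomplexing the writhe
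\inbook Topology, ergodic theory, real algebraic geometry
\bookinfo Amer. Math. Soc. Transl. Ser. 2, vol. 202 \yr 2001 \finalinfo arXiv:math/0005162
\endref

\endRefs

\enddocument
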